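\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Universal sampling discretization of exponential sums with arbitrary real frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider on $[-1,1]$ all sums of $v$ exponentials with real frequencies from $[-N,N]$. The frequencies need not lie on a grid and may be arbitrarily close, so no Riesz condition holds. We prove that $Cv\log(N+v)$ random points with the Chebyshev distribution give the lower Marcinkiewicz inequality in $L_2$ for all these sums at once, and hence suffice for their stable recovery. This order is sharp. One more factor $\log(2v)$ gives the two-sided inequality. The earlier bounds known to us are at least quadratic in $v$. The proof rests on the sharp inequality $|f(t)|^2\le Cv(1-t^2)^{-1/2}\|f\|_2^2$, on its version for local Wiener norms, and on an entropy bound for large Fourier coefficients.
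\end{abstract}

\section{Introduction}\label{I}

In sparse approximation the subspace containing the approximant is not known at the time when the function is sampled. One set of points must therefore serve for all subspaces that may occur. This is the problem of universal discretization (see the survey \cite{DKT}). The basic example is a signal made of a few harmonic oscillations. Its frequencies have no reason to be integers, or even to be well separated. This paper treats that example with no assumption on the frequencies except a bound on their size.

{\bf The problem of universal discretization.} Let $\Sigma$ be a union of finite-dimensional subspaces of $L_2$, and let $0<\e<1$. We look for points $\xi^1,\dots,\xi^m$ and weights $w_i\ge0$ with bounded sum such that
\[
(1-\e)\|f\|_2^2\le\sum_{i=1}^m w_i|f(\xi^i)|^2\le(1+\e)\|f\|_2^2,\qquad f\in\Sigma .
\]
The left inequality alone is called {\it one-sided} universal discretization. It is the one needed for recovery by least squares.

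Dai and Temlyakov showed that, for well-conditioned finite dictionaries, the number of points is almost linear in the sparsity.

\begin{Theorem}\textnormal{\cite{DT}}\label{DT}
Let $1\le p\le2$ and let $\Phi_N$ be a uniformly bounded Riesz system of $N$ functions. There are $m\le Cv(\log N)^2(\log 2v)^2$ points which discretize the $p$-th power of the $L_p$ norm, with constants $1/2$ and $3/2$, on all combinations of $v$ elements of $\Phi_N$. Here $C$ depends only on $p$ and on the constants of the system.
\end{Theorem}

For $p=2$ this is the restricted isometry property, studied in \cite{CT,RV,Bo,HR}. Burstein, Iosevich and Krause \cite{BIK} recently proved that $Cv\log(2v)\log(2eN/v)$ random rows of a Fourier or Hadamard matrix are enough. For the Walsh system the factor $\log v$ cannot be removed, even in the one-sided problem \cite{BL}.

These results use the Riesz condition to bound the $\ell_1$ norm of the coefficients by $C\sqrt v\|f\|_2$. No such bound holds for the set
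\[
\cE_v(N):=\Bigl\{f(t)=\sum_{k=1}^v c_ke^{\ii\omega_kt}:\ c_k\in\mathbb C,\ \omega_k\in[-N,N]\Bigr\}\subset L_2([-1,1],dt).
\]
Its closure contains, for instance, all algebraic polynomials of degree less than $v$. Chen, Kane, Price and Song \cite{CKPS} recovered $f\in\cE_v(N)$ from a number of noisy samples that is polynomial in $v$ and $\log N$. Chen and Price \cite{CP} needed $O(v^4\log^3v+v^2\log^2v\log N)$ samples, and a fast algorithm with about $v^4$ samples is given in \cite{SSWZ}. All the bounds that we know are at least quadratic in $v$. Our main result gives the correct order.

\begin{Theorem}\label{main}
Let $v\in\mathbb N$, $N\ge1$, $0<\e<1$ and $w(t):=\pi\sqrt{1-t^2}$. Let $\xi^1,\dots,\xi^m$ be independent points with the Chebyshev distribution $dt/w(t)$. Each of the following statements holds with probability at least $1-\exp(-c(\e)m/v)$.

\textup{(i)} If $m\ge C(\e)\,v\log(N+v)$, then for all $f\in\cE_v(N)$
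\begin{equation}\label{low}
\frac1m\sum_{i=1}^m w(\xi^i)|f(\xi^i)|^2\ge(1-\e)\int_{-1}^1|f|^2dt .
\end{equation}

\textup{(ii)} If $m\ge C(\e)\,v\log(2v)\log(N+v)$, then in addition the left side of \eqref{low} is at most $(1+\e)\int_{-1}^1|f|^2dt$ for all $f\in\cE_v(N)$.
\end{Theorem}

For $v\ge2$ the order in (i) is sharp for these random points. If $N\ge v^{1+\alpha}$ with a fixed $\alpha>0$, it is sharp for every choice of points and weights (Section \ref{last}). We do not prove that the extra factor in (ii) can be removed.

\begin{Corollary}\label{rec}
Let $m\ge Cv\log(N+v)$. From the values of a function $g$ at the points of Theorem \ref{main}, weighted least squares produces $\tilde g$ in the closure of $\cE_v(N)$ with the following properties. For each fixed $g\in L_2$, with probability at least $0.9$,
\[
\|g-\tilde g\|_2\le C\inf_{f\in\cE_v(N)}\|g-f\|_2 .
\]
With probability at least $0.9$, the same inequality with $\|g-f\|_\infty$ on the right holds for all continuous $g$ simultaneously.
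\end{Corollary}

The corollary concerns the number of samples; we make no claim about running time.

The proof of Theorem \ref{main} has two independent parts. The first is a substitute for the Riesz condition, Lemma \ref{local}, which bounds local Wiener norms of an exponential sum. It contains the following inequality of Nikolskii type.

\begin{Theorem}\label{nik}
For any real $\omega_1,\dots,\omega_v$ and any $f(t)=\sum_{k=1}^vc_ke^{\ii\omega_kt}$,
\[
|f(t)|^2\le\frac{Cv}{\sqrt{1-t^2}}\int_{-1}^1|f|^2,\qquad -1<t<1 .
\]
\end{Theorem}

The Christoffel function of the Legendre polynomials shows that this is sharp for $1-|t|\ge v^{-2}$. The bounds $Cv/(1-|t|)$ (see \cite{BE,AK}) and $Cv^2$ (see \cite{Er}) were known. The minimum of these two has integral of order $v\log v$, whereas our bound has integral of order $v$.

The second part concerns the Wiener algebra on $\T=\R/\Z$, with norm $\|F\|_A=\sum_k|\hat F(k)|$.

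\begin{Theorem}\label{wien}
Let $v\ge1$, $L\ge2v$ and $0<\e<1$. Let $x_1,\dots,x_m\in\T$ be independent points with a density $\rho$, $1/2\le\rho\le2$. Put
\[
\Delta(F):=\frac1m\sum_{i=1}^m\frac{|F(x_i)|^2}{\rho(x_i)}-\|F\|_2^2 .
\]
Each of the following holds, with probability at least $1-\exp(-c(\e)m/v)$, for all $F\in C^1(\T)$ with $\|F\|_2\le1$, $\|F\|_A\le\sqrt v$ and $\|F'\|_\infty\le L$:

\textup{(i)} $\Delta(F)\ge-\e$, provided that $m\ge C(\e)v\log L$;

\textup{(ii)} $|\Delta(F)|\le\e$, provided that $m\ge C(\e)v\log(2v)\log L$.
\end{Theorem}

Part (ii) is essentially the theorem of \cite{BIK}. Part (i) is what gives the sharp order in Theorem \ref{main}. Its analogue for the Walsh system is false, and the proof uses long arithmetic progressions.

Section \ref{exp} contains the inequalities for exponential sums. In Section \ref{cnt} we count certain configurations of points in a cyclic group, and in Section \ref{ent} we turn this count into an entropy bound. Section \ref{cond} combines that bound with a conditional theorem to prove Theorem \ref{wien}. Theorem \ref{main} and Corollary \ref{rec} are proved in Section \ref{pf}, and the lower bounds in Section \ref{last}.

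The letters $C,c$ stand for positive constants, which are absolute unless arguments are shown. We write $|I|$ for the cardinality of a finite set or the length of an interval, $|a|_2$ for the Euclidean norm, and $e(t)=\exp(2\pi\ii t)$. We use symmetrization, contraction and Hoeffding's inequality in their standard forms (see \cite{LT,BLM}). We also use Sudakov's inequality: a set $\mathcal K\subset\mathbb C^n$ has at most $\exp(C\sigma^{-2}\mathrm w(\mathcal K)^2)$ points at mutual distances at least $\sigma$, where $\mathrm w(\mathcal K)=\E\sup_{a\in\mathcal K}\re\langle a,g\rangle$ and $g$ is a standard Gaussian vector.

\section{Some inequalities for exponential sums}\label{exp}

We begin with a reproducing kernel whose support extends only slightly to the left of the origin.

\begin{Lemma}\label{ker}
Let $\omega_1,\dots,\omega_v\in\R$ and $0<\delta\le1$. There is a function $\kappa$ supported in $[-\delta,1]$ such that $f(t)=\int f(t+s)\kappa(s)\,ds$ for all $t$ and all $f$ in the span of the $e^{\ii\omega_kt}$, and
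\[
\int|\kappa|^2\le Cv\delta^{-1/2},\qquad\int_r^1|\kappa|^2\le Cvr^{-1/2}\quad(0<r\le1).
\]
\end{Lemma}

\begin{proof}
Take a large integer $n$. Put $z_k=e^{\ii\omega_k/n}$ and $\mathbf e(z)=n^{-1/2}(1,z,\dots,z^{n-1})$. Let $\Pi$ be the orthogonal projection of $\mathbb C^n$ onto the span of the vectors $\mathbf e(z_k)$. On the unit circle, $R(z):=|\Pi\mathbf e(z)|_2^2$ is a trigonometric polynomial of degree less than $n$. It satisfies $0\le R\le1$ and $R(z_k)=1$, and its mean is $n^{-1}\operatorname{tr}\Pi\le v/n$. By the Fej\'er--Riesz theorem, $1-R=|G|^2$ on the circle, where $G(z)=\sum_{0\le l<n}g_lz^l$ has no zeros in the open unit disc. Thus $|G|\le1$ and $G(z_k)=0$. We claim that
\begin{equation}\label{tail}
\sum_l\min\Bigl(1,\frac l{rn}\Bigr)|g_l|^2\le C\frac vn\,r^{-1/2},\qquad0<r\le1 .
\end{equation}

For $y\ge0$ let $U(\theta,y)=-\log|G(e^{\ii\theta-y})|^2$. This function is nonnegative, and it is the half-plane Poisson integral of the periodic function $u=U(\cdot,0)$. If $|z|=1\le|\zeta|$ and $0\le a\le1$, then
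$|az-\zeta|^2-a|z-\zeta|^2=(1-a)(|\zeta|^2-a)\ge0$. Applying this to every zero $\zeta$ of $G$, we get
\begin{equation}\label{lip}
U(\theta,y)\le u(\theta)+ny .
\end{equation}
Since $\min(1,u)\le2(1-e^{-u})=2R$, we have $\int_0^{2\pi}\min(1,u)\le Cv/n$. Hence, for large $n$, the set $\{u>1\}$ consists of finitely many proper arcs $Q$ with $\sum|Q|\le Cv/n$. Apply \eqref{lip} at an endpoint of $Q$ with $y=|Q|$. The Poisson kernel is then at least $(2\pi|Q|)^{-1}$ on $Q$, so
\[
m_Q:=\int_Qu\le2\pi|Q|(1+n|Q|).
\]
Now let $y=1/(rn)$. Regard $Q$ as an interval of $\R$, and let $U_Q$ be the Poisson integral of $u1_Q$ at height $y$. At distance $d$ from $Q$ it is at most $m_Qy/d^2$. Therefore
\[
\int_\R\min(1,U_Q)\le\min\bigl(m_Q,\ |Q|+4\sqrt{m_Qy}\bigr)\le C|Q|r^{-1/2},
\]
where the first bound is used if $n|Q|\le1$ and the second otherwise. The function $\min(1,\cdot)$ is subadditive, and $u1_{\{u\le1\}}$ has integral at most $Cv/n$ over a period. Thus, by Parseval's identity,
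\[
2\pi\sum_l(1-e^{-2ly})|g_l|^2=\int_0^{2\pi}\bigl(e^{-u}-e^{-U(\cdot,y)}\bigr)\le\int_0^{2\pi}\min(1,U(\cdot,y))\le C\frac vn\,r^{-1/2}.
\]
This proves \eqref{tail}.

Let $H(z)=\sum_l(1-l/(\delta n))_+\,g_lz^l$. This is a Fej\'er mean of $G$, so $|H|\le1$. On the circle define
\[
K:=1-G\overline H=R+G\,\overline{(G-H)}=\sum_{-\delta n<l<n}k_lz^l .
\]
Then $K(z_k)=1$, and so $f(t)=\sum_lk_lf(t+l/n)$ for $f$ in our span. The second expression for $K$ and \eqref{tail} give $\sum|k_l|^2\le C(v/n)\delta^{-1/2}$. For $l\ge rn$, the number $k_l$ is the $l$-th coefficient of $-\overline H\sum_{j\ge rn}g_jz^j$. Hence $\sum_{l\ge rn}|k_l|^2\le C(v/n)r^{-1/2}$.

Let $\kappa_n$ be equal to $nk_l$ on $[l/n,(l+1)/n)$. The functions $\kappa_n$ are bounded in $L_2[-\delta,1]$, and $\int f(t+s)\kappa_n(s)\,ds\to f(t)$. Any weak limit point $\kappa$ has the required properties.
\end{proof}

Put $I_0=[-3/4,3/4]$, and for $j\ge1$ put $I_j=[1-2^{-j},1-2^{-j-2}]$ and $I_{-j}=-I_j$. Fix smooth real functions $\phi_j$ supported in $I_j$ with $\sum_j\phi_j^2=1$ on $(-1,1)$ and $|\phi_j^{(r)}|\le C|I_j|^{-r}$ for $r\le2$. Let $\ell_j$ be an affine map of $[0,1]$ onto $I_j$. We regard
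\begin{equation}\label{Fj}
F_j:=(f\phi_j)\circ\ell_j
\end{equation}
as a function on $\T$.

\begin{Lemma}\label{local}
If $f$ is a sum of $v$ exponentials with real frequencies, then
\[
\sum_{j\in\Z}|I_j|^{1/2}\|F_j\|_A^2\le Cv\int_{-1}^1|f|^2 .
\]
\end{Lemma}

\begin{proof}
Suppose that $h(t)=\int a(x)b(x-t)\,dx$ with $a,b\in L_2(\R)$. By Plancherel's theorem, $h(t)=\int e^{\ii\omega t}\psi(\omega)\,d\omega$ with $\|\psi\|_1\le\|a\|_2\|b\|_2$. Two integrations by parts show that $\|(e^{\ii\omega\cdot}\phi_j)\circ\ell_j\|_A\le C$ for all $\omega$ and $j$. Hence
\begin{equation}\label{conv}
\|(h\phi_j)\circ\ell_j\|_A\le C\|a\|_2\|b\|_2 .
\end{equation}

Let $j\ge1$. Translate $[-1,1]$ to $[0,2]$, so that $I_{-j}$ becomes $[2^{-j-2},2^{-j}]$. Take $\kappa$ from Lemma \ref{ker} with $\delta=2^{-j-3}$, and put $B_k=[2^{-k},2^{1-k}]$. For $t\in I_{-j}$,
\[
f(t)=\sum_{k=0}^{j+3}\int_{B_k}f(x)\kappa(x-t)\,dx .
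\]
If $k<j$, then $x-t\ge2^{-k-1}$ in the $k$-th integral, and we may replace $\kappa$ there by its restriction to $[2^{-k-1},1]$. In every term the kernel then has $L_2$ norm at most $C\sqrt v\,2^{k/4}$. By \eqref{conv},
\[
2^{-j/4}\|F_{-j}\|_A\le C\sqrt v\sum_{k=0}^{j+3}2^{(k-j)/4}\|f\|_{L_2(B_k)} .
\]
Young's inequality for sequences gives the required bound for the negative indices. The positive indices follow by reflection. For $I_0$ use \eqref{conv} with a reproducing kernel supported in $[-1/4,1/4]$, obtained by rescaling Lemma \ref{ker} with $\delta=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nik}]
We have $|f(t)|^2=\sum_j|f\phi_j|^2(t)\le\sum_{j:\,t\in I_j}\|F_j\|_A^2$, and $|I_j|\ge c(1-t^2)$ when $t\in I_j$. It remains to apply Lemma \ref{local}.
\end{proof}

The size of the frequencies enters only through a crude inequality of Markov type. Such inequalities are known (see \cite{Er,CKPS}), and the short proof is included.

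\begin{Lemma}\label{markov}
For $f\in\cE_v(N)$ we have $\|f\|_\infty+\|f'\|_\infty\le C(N+v)^3\|f\|_2$ on $[-1,1]$.
\end{Lemma}

\begin{proof}
Write $f=\sum b_nt^n$ and assume that the $\omega_k$ are distinct. Let $n\ge v$. By Newton's formula, the coefficient of $z^k$ in the polynomial interpolating $z^n$ at $\ii\omega_1,\dots,\ii\omega_v$ has modulus at most $\sum_l\binom nl\binom lkN^{n-k}\le\binom nk(2N)^{n-k}$. Therefore
\[
|b_n|\le\sum_{k<v}|b_k|\frac{(2N)^{n-k}}{(n-k)!}.
\]
Let $p$ be the Taylor polynomial of $f$ of degree $D=\lceil C_0(N+v)\rceil$. The moduli of its coefficients have sum at most $C^D\|p\|_\infty$. For large $C_0$ it follows that $\sum_{n>D}n|b_n|\le\|p\|_\infty/2$. Thus $\|p\|_\infty\le2\|f\|_\infty$, and Markov's inequality for $p$ gives $\|f'\|_\infty\le3D^2\|f\|_\infty$. Consequently $|f|\ge\|f\|_\infty/2$ on an interval of length $1/(6D^2)$, and $\|f\|_\infty\le CD\|f\|_2$.
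\end{proof}

\section{A counting lemma in cyclic groups}\label{cnt}

In Sections \ref{cnt}--\ref{cond}, $P\ge3$ is a prime and $\mu$ is the uniform probability measure on $\Z_P$. Norms of functions on $\Z_P$ refer to $\mu$. We put $\hat u(s)=\int u(x)e(-sx/P)\,d\mu$ and $\|u\|_A=\sum_s|\hat u(s)|$.

Let $S_\tau(z)=(1-\tau/|z|)_+\,z$ be the soft threshold. The difference $z-S_\tau z$ is the metric projection of $z$ onto a disc, and so
\begin{equation}\label{S1}
|S_\tau z-S_\tau z'|^2\le\re\,(S_\tau z-S_\tau z')\overline{(z-z')} .
\end{equation}
If $|z'|\le\tau/2$, then $S_\tau z'=0$, and it is immediate that
\begin{equation}\label{S2}
\tfrac\tau2|S_\tau z-S_\tau z'|\le\re\,(S_\tau z-S_\tau z')\overline{(z-z')} .
\end{equation}

Fix $\tau,\lambda,B>0$. Denote by $\cL_n$ the set of $x\in\Z_P^n$ for which there are unimodular $b_1,\dots,b_n$ such that $U(s):=\sum_ib_ie(-sx_i/P)$ satisfies
\begin{gather}
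\sum_{s:\,|U(s)|>\tau/2}|U(s)|^2\le B,\label{L1}\\
\lambda_i:=\overline{b_i}\sum_sS_\tau(U(s))\,e(sx_i/P)\in[\lambda,\infty),\qquad i=1,\dots,n.\label{L2}
\end{gather}

\begin{Lemma}\label{count}
With $\Gamma:=B/(\lambda n)$ we have
\[
P^{-n}|\cL_n|\le(C\Gamma^3B\lambda^{-2})^n\exp\bigl(C\Gamma n^2\tau^{-2}\log P\bigr).
\]
\end{Lemma}

The idea is to restrict $S_\tau(U)$ to a random arithmetic progression, a device familiar from sparse Fourier algorithms \cite{GG}. The first $M$ terms locate the dilated points $x_i$ with precision better than $1/M$. These locations predict the next $M$ terms up to an error of small entropy, and so $M$ can be doubled at a small cost.

\begin{proof}
Assume that $\cL_n\neq\emptyset$, and fix $b$ for each $x\in\cL_n$. By \eqref{L1}, the sequence $a=S_\tau(U)$ satisfies $|a|_2^2\le B$ and $\sum\lambda_i=\sum_sa(s)\overline{U(s)}\le B$. Hence $\Gamma\ge1$ and $\lambda^2\le PB$. Also $n>\tau$, because $a\neq0$. Put $M_l=2^l\lceil PB/\lambda^2\rceil$. If $M_0>P$, the lemma is trivial. Otherwise let $l_*\le\log_2P$ be the last index with $M_{l_*}\le P$.

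\medskip
{\it Step 1. Choice of a progression.} For $s_0,\alpha\in\Z_P$ and $k\in\Z$ put
\begin{gather*}
t_i=\alpha x_i/P\in\T,\qquad\theta_i=b_ie(-s_0x_i/P),\qquad\psi_i(k)=\theta_ie(-kt_i),\\
V(k)=U(s_0+\alpha k)=\sum_i\psi_i(k),\qquad X(k)=P\,S_\tau(V(k)).
\end{gather*}
For $l<l_*$ and $M=M_l$, let $J_1=\{0,\dots,M-1\}$ and $J_2=M+J_1$. Define
\begin{gather*}
\eta_{i,l}=\max_{\nu=1,2}\ \sup_{|t|\le1/M}\Bigl|\frac1M\sum_{k\in J_\nu}\bigl(X(k)\overline{\psi_i(k)}-\lambda_i\bigr)e(kt)\Bigr|,\\
D_l=\frac PM\,\bigl|\{0\le k<2M:|V(k)|>\tau/2\}\bigr| .
\end{gather*}
Choose $(s_0,\alpha)$ uniformly at random. The variables $X(k)\overline{\psi_i(k)}$, $0\le k<P$, are pairwise independent, with mean $\lambda_i$ and variance at most $PB$. The inequality $\sup|g|^2\le C(M\int|g|^2+M^{-1}\int|g'|^2)$ on $[-1/M,1/M]$ gives $\E\eta_{i,l}^2\le CPB/M_l\le C\lambda^22^{-l}$. By \eqref{L1}, $\E D_l\le8B/\tau^2$. Using Markov's inequality, we fix for each $x\in\cL_n$ a pair $(s_0,\alpha)$ with $\alpha\neq0$ and
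\begin{equation}\label{good}
\sum_{l<l_*}2^{l/2}\sum_i\eta_{i,l}^2\le C_1n\lambda^2,\qquad\sum_{l<l_*}D_l\le C_1B\tau^{-2}\log P .
\end{equation}

Put $q_i=\lambda\lfloor\lambda_i/\lambda\rfloor$, so that $\lambda\le q_i\le\lambda_i\le2q_i$ and $\sum q_i\le B$. There are at most $P(e\Gamma)^n$ possibilities for $(\alpha,q_1,\dots,q_n)$. From now on we count the $x$ with one given value of these data. In particular $(t_i)$ determines $x$.

Let $\|\cdot\|$ denote the distance to the nearest integer, and let $r_l^2=C_2n\lambda2^{-l/4}$, where $C_2\ge4$ will be fixed below. Call a set of configurations an {\it $l$-cell} if any two of its members $x,x'$ satisfy
\begin{equation}\label{cell}
\max_i\|t_i-t_i'\|\le\frac1{8M_l},\qquad\sum_iq_i\bigl(|\theta_i-\theta_i'|+M_l\|t_i-t_i'\|\bigr)^2\le r_l^2 .
\end{equation}
Specifying each $\theta_i$ up to $1/\Gamma$ and each $t_i$ up to $1/(8M_0\Gamma)$, we partition our configurations into at most $(CM_0\Gamma^2)^n$ $0$-cells. An $l_*$-cell has only one member, since $M_{l_*}>P/2$.

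\medskip
{\it Step 2. Splitting a cell.} Take an $l$-cell with $l<l_*$, and write $M=M_l$, $r=r_l$. Let $x^0$ be a member with the smallest value of $D_l$; its data carry the superscript $0$. We show that the cell splits into at most
\begin{equation}\label{split}
\exp\Bigl(C\bigl(n2^{-l/8}+D_l^0n/\lambda+2^{-l/4}n^2\tau^{-2}\log P\bigr)\Bigr)
\end{equation}
$(l+1)$-cells. For $x$ in the cell write $t_i=t_i^0+\delta_i$ with $|\delta_i|\le1/(8M)$. For real $k$ put $\chi_i(k)=\theta_i\overline{\theta_i^0}e(-k\delta_i)$, so that $\chi_i=\psi_i\overline{\psi_i^0}$ on $\Z$.

(a) Divide $[-\frac1{8M},\frac1{8M}]$ into five intervals of length at most $\frac1{16M}$, the central one being $[-\frac1{32M},\frac1{32M}]$. By \eqref{cell}, at most $Cr^2/\lambda=CC_2n2^{-l/4}$ of the $\delta_i$ lie outside the central interval. Classifying $x$ by the intervals that contain the $\delta_i$, we get at most $\exp(Cn2^{-l/8})$ classes. In each class the first condition in \eqref{cell} holds for $l+1$.

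(b) Let $h=X-X^0$ and
\[
Q:=\frac1M\sum_{k=0}^{2M-1}\re\,h\,\overline{(V-V^0)}
=\sum_i\frac1M\sum_{k=0}^{2M-1}\re\Bigl(X\overline{\psi_i}(1-\chi_i)+X^0\overline{\psi_i^0}(1-\overline{\chi_i})\Bigr).
\]
Replacing $X\overline{\psi_i}$ by $\lambda_i$ and $X^0\overline{\psi_i^0}$ by $\lambda_i^0$ changes the $i$-th term by at most $4(\eta_{i,l}+\eta^0_{i,l})$. Moreover $\re(1-\chi_i)=\frac12|1-\chi_i|^2\le C(|\theta_i-\theta_i^0|+M|\delta_i|)^2$. By \eqref{good} and \eqref{cell},
\[
Q\le Cr^2+8\sqrt{C_1}\,n\lambda2^{-l/4}\le Cr^2 .
\]
Let $W=\{0\le k<2M:|V^0(k)|>\tau/2\}$, so that $|W|=D_l^0M/P$. Then \eqref{S1} and \eqref{S2} give
\begin{equation}\label{h}
\sum_{k\in W}|h(k)|^2\le CPMr^2,\qquad\sum_{0\le k<2M,\ k\notin W}|h(k)|\le CMr^2/\tau .
\end{equation}

(c) Consider the linear map into $\mathbb C^{2n}$ given by
\[
(\mathcal Rh)_{i,\nu}=q_i^{-1/2}\frac1M\sum_{k\in J_\nu}h(k)\overline{\psi_i^0(k)} .
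\]
If $g$ is a standard Gaussian vector, then $\langle\mathcal Rh,g\rangle=M^{-1}\sum_kh(k)\overline{\gamma_k}$, where the $\gamma_k$ are Gaussian and $\E|\gamma_k|^2\le Cn/\lambda$. By \eqref{h}, the set of the vectors $\mathcal Rh$ coming from our cell has Gaussian width at most
\[
Cr\sqrt{D_l^0n/\lambda}+Cr^2\tau^{-1}\sqrt{(n/\lambda)\log P}.
\]
Fix a small absolute constant $c_1$. By Sudakov's inequality the cell splits into at most $\exp\bigl(C(D_l^0n/\lambda+2^{-l/4}n^2\tau^{-2}\log P)\bigr)$ classes, in each of which $|\mathcal R(X-X')|_2\le c_1r$.

(d) It remains to check the second condition in \eqref{cell}, with $l+1$, for $x,x'$ in one such class. Let $k_\nu$ be the midpoint of $J_\nu$. The number $q_i^{1/2}(\mathcal RX)_{i,\nu}$ differs by at most $\eta_{i,l}$ from
\[
z_{i,\nu}:=\frac{\lambda_i}M\sum_{k\in J_\nu}\chi_i(k)=\chi_i(k_\nu)\,\frac{\lambda_i}M\sum_{k\in J_\nu}\cos2\pi(k-k_\nu)\delta_i .
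\]
Each cosine exceeds $1/2$. Hence $|z_{i,\nu}|\ge q_i/2$ and $z_{i,\nu}/|z_{i,\nu}|=\chi_i(k_\nu)$, which implies
\[
d_i:=\sum_{\nu=1,2}|\chi_i(k_\nu)-\chi_i'(k_\nu)|\le\frac4{q_i}\sum_{\nu=1,2}|z_{i,\nu}-z_{i,\nu}'| .
\]
We have $\chi_i(k_2)/\chi_i(k_1)=e(-M\delta_i)$ and $M|\delta_i-\delta_i'|\le1/4$. Therefore $M|\delta_i-\delta_i'|\le d_i/4$, and then $|\theta_i-\theta_i'|\le d_i+2\pi k_1|\delta_i-\delta_i'|\le2d_i$. By \eqref{good},
\[
\sum_iq_i\bigl(|\theta_i-\theta_i'|+2M\|t_i-t_i'\|\bigr)^2\le C\sum_{i,\nu}\frac{|z_{i,\nu}-z_{i,\nu}'|^2}{q_i}\le C_3\bigl(c_1^2r^2+C_1n\lambda2^{-l/2}\bigr),
\]
where $C_3$ does not depend on $c_1$ or $C_2$. For small $c_1$ and large $C_2$ the right side is at most $r^2/2\le r_{l+1}^2$. The common refinement of the partitions in (a) and (c) proves \eqref{split}.

\medskip
{\it Step 3. Conclusion.} Repeated splitting turns each $0$-cell into a tree whose leaves are single configurations. At level $l$ of the path leading to $x$ we have $D_l^0\le D_l(x)$. By \eqref{good} and \eqref{split}, the product of the branching numbers along any path is at most $\exp(Cn+C\Gamma n^2\tau^{-2}\log P)$. The reciprocals of these products add up to $1$ over the leaves, so the same quantity bounds the number of leaves. Multiply it by $P(e\Gamma)^n(CM_0\Gamma^2)^n$, and use $M_0\le2PB/\lambda^2$ and $\Gamma n^2\tau^{-2}\ge1$.
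\end{proof}

\section{An entropy bound for large Fourier coefficients}\label{ent}

\begin{Theorem}\label{entropy}
Let $\theta,\gamma>0$ and $0<\sigma\le1$. The set
\[
\{S_\theta(\hat u):\ \|u\|_2\le1,\ \|u\|_1\le\gamma\}\subset\ell_2(\Z_P)
\]
has a $\sigma$-net of cardinality at most $\exp\bigl(C\gamma^2\theta^{-2}\sigma^{-2}\log P\bigr)$.
\end{Theorem}

\begin{proof}
We may assume that $\gamma\le1$. We may also assume that $\theta<\gamma$, since otherwise the set is $\{0\}$. With a large constant $C_0$, put
\[
y=\lceil C_0\gamma^2\theta^{-2}\log P\rceil,\qquad\tau=\frac{\theta y}{4\gamma},\qquad B=\frac{32y^2}{\gamma^2},\qquad\lambda=\frac{\sigma^2y}{64\gamma^2}.
\]
For $1\le n\le y$ we have $\Gamma=2^{11}y/(\sigma^2n)$ and $B/\lambda^2=2^{17}\gamma^2\sigma^{-4}$ in Lemma \ref{count}. Since $(y/n)^n\le e^y$, that lemma gives
\begin{equation}\label{vol}
P^{-n}|\cL_n|\le\gamma^{2n}\exp(Cy\sigma^{-2}).
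\end{equation}
This also holds for $n=0$, if $\cL_0$ is understood as one point.

\medskip
{\it Step 1. Sampling.} We start as in Maurey's empirical method. Fix $u$ and put $p=|u|/\gamma+1-\|u\|_1/\gamma$. This is a probability density with $|u|\le\gamma p$ and $\|p\|_2\le2/\gamma$. Take independent pairs $(x_i,\beta_i)$, $1\le i\le y$, where $x_i$ has density $p$, $\beta_i\in\{\pm1\pm\ii\}$, and $\E(\beta_i\mid x_i)=u(x_i)/(\gamma p(x_i))$. Each of the following holds with probability at least $0.9$:
\begin{gather}
\Bigl|\hat u(s)-\frac\gamma y\sum_i\beta_ie(-sx_i/P)\Bigr|\le\frac\theta8\quad\text{for all }s,\label{A1}\\
\sum_i|f(x_i)|\le\frac{\sqrt B}2\|f\|_2+\frac\tau4\|f\|_A\quad\text{for all }f,\label{A2}\\
\gamma^2\sum_ip(x_i)\le40y .\label{A3}
\end{gather}
Here \eqref{A1} follows from Hoeffding's inequality and \eqref{A3} from Markov's inequality. For \eqref{A2}, the sum $\sum_i(|\re f|+|\operatorname{Im}f|)(x_i)$ has mean at most $\sqrt2\,y\|p\|_2\|f\|_2\le\sqrt B\|f\|_2/2$. By symmetrization and contraction, the expected supremum over $\|f\|_A\le1$ of its deviation from the mean is at most $C\sqrt{y\log P}$. This is at most $\tau/40$ for large $C_0$.

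Suppose that \eqref{A1}--\eqref{A3} hold. For $b$ with all $|b_i|\le1$ write $U_b(s)=\sum_ib_ie(-sx_i/P)$, and let $\hat f=U_b1_{\{|U_b|>\tau/2\}}$. Then $\|f\|_2^2=\sum\overline{b_i}f(x_i)$ and $\|f\|_A\le2\|f\|_2^2/\tau$, so \eqref{A2} gives $\|f\|_2^2\le B$. Thus every $U_b$ satisfies \eqref{L1}.

\medskip
{\it Step 2. Extraction of a configuration from $\cL_n$.} For $I\subset\{1,\dots,y\}$, let $\Psi(I)$ be the maximum of $|S_\tau(U_b)|_2^2$ over all $b$ supported in $I$ with $|b_i|\le1$. The function $\varphi(r)=(\sqrt r-\tau)_+^2$ is convex and vanishes at $0$. Hence the mean of $\varphi(|z+\zeta z'|^2)$ over $|\zeta|=1$ is at least $\varphi(|z|^2)+\varphi(|z'|^2)$. It follows that $\Psi$ is superadditive on disjoint sets.

Choose $I$ maximizing $\Psi(I)-2\lambda|I|$, and put $n=|I|$. Then
\begin{equation}\label{core}
\Psi(I^c)\le2\lambda y,\qquad\Psi(I\setminus\{i\})\le\Psi(I)-2\lambda\quad(i\in I).
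\end{equation}
Let $b$ attain $\Psi(I)$, and now let $\hat f=S_\tau(U_b)$. The function $b\mapsto|S_\tau(U_b)|_2^2$ is convex, and its gradient in $b_i$ is $2f(x_i)$. Replacing $b_i$ by $0$ and using \eqref{core}, we get $\re\overline{b_i}f(x_i)\ge\lambda$ for $i\in I$. Maximality then forces $b_i=f(x_i)/|f(x_i)|$. Thus \eqref{L2} holds, and $x_I:=(x_i)_{i\in I}\in\cL_n$.

Define
\[
W=\Bigl\{s:\ \frac\gamma y\Bigl|\sum_{i\in I}\beta_ie(-sx_i/P)\Bigr|>\frac\theta2\Bigr\}.
\]
Apply \eqref{L1} to $b=\beta1_I/\sqrt2$. This gives $|W|\le B/(2\tau^2)=256\,\theta^{-2}$. Next let $b'=\beta1_{I^c}/\sqrt2$. For $s\notin W$, inequality \eqref{A1} gives
\[
|\hat u(s)|\le\frac{5\theta}8+\frac{\sqrt2\gamma}y\bigl(\tau+|S_\tau(U_{b'}(s))|\bigr)\le\theta+\frac{\sqrt2\gamma}y|S_\tau(U_{b'}(s))| .
\]
By \eqref{core},
\begin{equation}\label{off}
|S_\theta(\hat u)1_{W^c}|_2\le2\gamma\sqrt{\lambda/y}=\sigma/4 .
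\end{equation}

\medskip
{\it Step 3. Counting.} There are $8^y$ pairs $(I,\beta)$. For each $u$, one of them occurs together with \eqref{A1}--\eqref{A3} with probability at least $8^{-y}/2$. Let $\mathcal G_u\subset\cL_n$ be the set of the values of $x_I$ on this event. By \eqref{A3}, $\prod_{i\in I}p(x_i)\le\gamma^{-2n}e^{40y}$ on $\mathcal G_u$. Hence $P^{-n}|\mathcal G_u|\ge\gamma^{2n}e^{-Cy}$, and \eqref{vol} gives
\[
|\mathcal G_u|\ge|\cL_n|\exp(-Cy\sigma^{-2}).
\]

Now take $K$ functions $u$ whose sequences $S_\theta(\hat u)$ are at mutual distances greater than $\sigma$. By the pigeonhole principle, at least $K\exp(-Cy\sigma^{-2})$ of them have the same pair $(I,\beta)$ and a common point in their sets $\mathcal G_u$. They satisfy \eqref{off} with the same $W$. Since $S_\theta$ is a contraction, the restrictions of their transforms $\hat u$ to $W$ are $\sigma/2$-separated. The set $\{\hat u|_W:\|u\|_1\le\gamma\}$ has Gaussian width at most $C\gamma\sqrt{|W|\log P}\le C\sqrt y$. Sudakov's inequality gives $K\le\exp(Cy\sigma^{-2})$. A maximal separated set is the required net.
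\end{proof}

\section{A conditional theorem and the proof of Theorem \ref{wien}}\label{cond}

We identify $x\in\Z_P$ with the interval $[x/P,(x+1)/P)\subset\T$, so that functions on $\Z_P$ become step functions. The points $x_i$ and the density $\rho$ are those of Theorem \ref{wien}. Let $0<\e\le1/5$ and
\[
\cF=\{f:\Z_P\to\mathbb C:\ \|f\|_2\le1,\ \|f\|_A\le\sqrt v\}.
\]
In this section $j$ runs over the integers with $\e/2<2^j\le\sqrt v$. Put $\varphi_j(t)=\min(t,2^{j+1})^2-\min(t,2^j)^2$. Then
\begin{equation}\label{levels}
|f|^2-\e^2\le\sum_j\varphi_j(|f|)\le|f|^2,\qquad f\in\cF .
\end{equation}

The proof of the next theorem follows the entropic descent of \cite{BIK}. The difference is that corrections are made only inside prescribed sets, which makes each correction cheaper to record.

\begin{Theorem}\label{condT}
Let $\pi_j$ be nonnegative weights on the subsets of $\Z_P$, with total at most $1$ for each $j$. Suppose that sets $E_j=E_j(f)$ are assigned to each $f\in\cF$ so that
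\[
\sum_j4^j\mu(E_j)\le K,\qquad\sum_j4^j\log\frac1{\pi_j(E_j)}\le H,
\]
where $K\ge1$. Put $\Phi_f=\sum_j1_{E_j}\varphi_j(|f|)$ and
\begin{gather*}
Z=\sup_{f\in\cF}\Bigl|\frac1m\sum_i\frac{\Phi_f(x_i)}{\rho(x_i)}-\int\Phi_f\,d\mu\Bigr|,\\
\Sigma=\sup_{f\in\cF}\sum_j4^j\bigl|\{i:x_i\in E_j,\ |f(x_i)|>2^{j-1}\}\bigr| .
\end{gather*}
Then $\E\Sigma\le4Km+H$. If $m\ge\e^{-2}H+\e^{-4}v\log(K/\e)\log P$, then $\E Z\le C\e(1+\E\Sigma/m)$.
\end{Theorem}

\begin{proof}
Let $I(E)=\{i:x_i\in E\}$ and $\Sigma'=\sup_f\sum_j4^j|I(E_j)|\ge\Sigma$. We have $\E e^{|I(E)|}\le e^{4m\mu(E)}$. By Jensen's inequality, the variable $Y_j=\log\sum_E\pi_j(E)e^{|I(E)|-4m\mu(E)}$ has $\E Y_j\le0$. Since $|I(E)|\le4m\mu(E)+\log(1/\pi_j(E))+Y_j$, we get $\E\Sigma'\le4Km+H$.

Fix the sample and $f\in\cF$. The function $f$ is the mean of a probability distribution $p$ on the $4P$ functions $\psi(x)=2\sqrt v\,\zeta e(sx/P)$, where $s\in\Z_P$ and $\zeta^4=1$. We keep a second distribution $q$, initially uniform, with mean $g$.

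Go through the levels $j$ in decreasing order, with $h=\e2^j$. As long as $|f-g|(x_i)>h$ for some $i\in I(E_j)$, choose $\zeta$ with $\zeta^4=1$ and $\re\bar\zeta(f-g)(x_i)\ge h/2$. Multiply $q(\psi)$ by $\exp\bigl(\frac h{8v}\re\bar\zeta\psi(x_i)\bigr)$ and normalize. By Hoeffding's lemma, the relative entropy $\sum p\log(p/q)$ decreases by at least
\[
\frac h{8v}\cdot\frac h2-2v\Bigl(\frac h{8v}\Bigr)^2=\frac{h^2}{32v}.
\]
It is nonnegative and initially at most $\log4P$. So the numbers $n_j$ of corrections at the levels $j$ satisfy
\begin{equation}\label{budget}
\sum_j4^jn_j\le32\e^{-2}v\log4P .
\end{equation}
At the end of level $j$ we have a function $g_j$ with $|f-g_j|(x_i)\le\e2^j$ for $i\in I(E_j)$. Put $G_j(i)=1_{E_j}(x_i)\varphi_j(|g_j(x_i)|)/\rho(x_i)$. The function $\varphi_j$ is $2^{j+2}$-Lipschitz, is at most $3\cdot4^j$, and vanishes on $[0,2^j]$. Therefore
\begin{equation}\label{appr}
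\sum_i\Bigl|\frac{\Phi_f(x_i)}{\rho(x_i)}-\sum_jG_j(i)\Bigr|\le8\e\Sigma,\qquad\sum_j4^{-j}|G_j|_2^2\le36\Sigma .
\end{equation}

The corrections commute. Hence $G_j$ is determined by the {\it record} $d_j$, which lists, for each $k\ge j$, the set $E_k$ and the multiset of the pairs $(i,\zeta)$ used at level $k$. Let $\eta=\e^2/K$, and give the record the weight
\[
\pi(d_j)=\prod_{k\ge j}\pi_k(E_k)\,\eta^{n_k}(1-\eta)^{4|I(E_k)|}.
\]
For each $j$ these weights have total at most $1$. Summing geometric series and using \eqref{budget}, we get
\begin{equation}\label{cost}
\sum_j4^j\log\frac2{\pi(d_j)}\le C\bigl(H+\e^{-2}v\log(K/\e)\log P+\eta\Sigma'\bigr).
\end{equation}

Let $\sigma=(\sigma_i)$ be independent random signs and let $s_j=\e4^{-j}$. By Jensen's inequality again, the variable
\[
Y_j'=\log\sum_{d_j}\pi(d_j)\cosh\bigl(s_j\langle\sigma,G_j\rangle\bigr)\exp\bigl(-s_j^2|G_j|_2^2/2\bigr)
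\]
has nonpositive mean. For every record,
\[
|\langle\sigma,G_j\rangle|\le\frac1{s_j}\Bigl(\log\frac2{\pi(d_j)}+Y_j'\Bigr)+\frac{s_j}2|G_j|_2^2 .
\]
Sum over $j$, and use \eqref{appr}, \eqref{cost} and symmetrization. The result is
\[
m\,\E Z\le C\e\,\E\Sigma+C\e^{-1}\bigl(H+\e^{-2}v\log(K/\e)\log P+\e^2m\bigr),
\]
which proves the theorem.
\end{proof}

\begin{Lemma}\label{sets}
The sets $E_j$ and the weights $\pi_j$ can be chosen with $K=C$, $H=C\e^{-3}v\log P$ and $\int\Phi_f\,d\mu\ge\|f\|_2^2-C\e$ for all $f\in\cF$.
\end{Lemma}

\begin{proof}
For $f\in\cF$ and $h>0$ let
\[
V(h)=\min_g\Bigl\{\int(|f-g|-h)_+^2\,d\mu+\e\|g\|_2^2+2\e v^{-1/2}\|g\|_A\Bigr\}.
\]
Let $g_h$ be the minimizer, and put $u_h=S_h(f-g_h)$. The choice $g=f$ shows that $\|u_h\|_2^2\le V(h)\le3\e\le1$. The optimality condition in the coordinates $\hat g(s)$ reads
\begin{equation}\label{opt}
\e\,\hat g_h=S_\theta(\hat u_h),\qquad\theta=\e v^{-1/2}.
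\end{equation}
The expression in braces is jointly convex in $(g,h)$, so $V$ is convex. Keeping $g=g_h$ and increasing $h$, we see that the right derivative of $V$ at $h$ is at most $-2\|u_h\|_1$. Hence
\[
h\|u_h\|_1\le V(h/2)-V(h).
\]

Put $h_j=2^{j-3}$. Let $n_j$ be the least positive integer for which $\beta_j:=n_j\e4^j/v$ is at least $V(h_j/2)-V(h_j)$. The differences telescope, so $\sum\beta_j\le5\e$. Apply Theorem \ref{entropy} with $\gamma=\beta_j/h_j$ and $\sigma=\e\sqrt{\beta_j}$. By \eqref{opt}, there is $\tilde g_j$ with $\|g_{h_j}-\tilde g_j\|_2^2\le\beta_j$, taken from a family that depends only on $(j,n_j)$ and has at most $\exp(C\e^{-3}n_j\log P)$ members. By Chebyshev's inequality,
\begin{equation}\label{bad}
\mu\{|f-\tilde g_j|>3h_j\}\le\frac{\|u_{h_j}\|_1}{h_j}+\frac{\beta_j}{h_j^2}\le128\,\beta_j4^{-j}.
\end{equation}

Let $E_j=\{|\tilde g_j|>2^{j-1}\}$. Outside the set in \eqref{bad} we have $\{|f|>2^j\}\subset E_j\subset\{|f|>2^{j-3}\}$. The second inclusion gives $\sum4^j\mu(E_j)\le C$. The first inclusion and \eqref{levels} give $\int\Phi_f\,d\mu\ge\|f\|_2^2-C\e$.

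Finally, spread the weight $2^{-n}$ evenly over the family indexed by $(j,n)$, and let $\pi_j$ be the induced weight on sets. Then $\log(1/\pi_j(E_j))\le C\e^{-3}n_j\log P$, while $\sum4^jn_j=\e^{-1}v\sum\beta_j\le5v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{wien}]
It is enough to obtain the error $C\e$ for small $\e$. Choose a prime $P\in[L^2/\e,2L^2/\e]$. Given $F$, put $f(x)=F(x/P)/2$ for $x\in\Z_P$. As functions on $\T$, $4|f|^2$ and $|F|^2$ differ by at most $2\sqrt vL/P\le2\e$. Also $\|f\|_A\le\|F\|_A/2$. Thus $f\in\cF$, and it suffices to estimate $\Delta(f)$ on $\cF$.

The functions $\Phi_f/\rho$ take values in $[0,2v]$ and have variance at most $2v$ under the density $\rho$. Talagrand's concentration inequality for empirical processes (see \cite[Chapter 12]{BLM}) therefore gives
\[
\mathbb P(Z>2\E Z+\e)\le\exp(-c\e^2m/v).
\]

For (i) use the sets of Lemma \ref{sets}. If $m\ge C\e^{-5}v\log P$, Theorem \ref{condT} gives $\E\Sigma\le Cm$ and $\E Z\le C\e$. Since $\Phi_f\le|f|^2$, we have $\Delta(f)\ge-C\e-Z$.

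For (ii) take $E_j=\Z_P$, $H=0$ and $K=2v$. By \eqref{levels}, $|\Delta(f)|\le Z+C\e$ and $\Sigma\le C\sup_f\sum_i|f(x_i)|^2\le Cm(1+Z)$. Theorem \ref{condT} gives $\E Z\le C\e(1+\E Z)$. Hence $\E Z\le C\e$ for small $\e$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{pf}

Again it is enough to obtain the error $C\e$ for small $\e$. Write $\nu$ for the Chebyshev distribution. Let $J$ be the least integer with $v2^{-J/2}\le\e$. Let $m_j$ be the number of the points $\xi^i$ in $I_j$, and let $m_*$ be the number in $\bigcup_{|j|>J}I_j$. We have $\nu(I_j)\asymp2^{-|j|/2}$. By Chernoff's inequality, each of the estimates
\begin{equation}\label{cher}
\Bigl|\frac{m_j}{m\nu(I_j)}-1\Bigr|\le\e\quad(|j|\le J),\qquad m_*\le\frac{C\e m}v
\end{equation}
fails with probability at most $2\exp(-c(\e)m/v)$.

Fix $j$ with $|j|\le J$ and condition on $m_j$. The points $\ell_j^{-1}(\xi^i)$ with $\xi^i\in I_j$ are independent and have the density
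\[
\rho_j=\frac{|I_j|}{\nu(I_j)\,w\circ\ell_j}.
\]
On $I_j$ the weight $w$ varies by a factor of at most $2$, so $1/2\le\rho_j\le2$. We apply Theorem \ref{wien} to these points, with the parameters
\[
v_j=2\e^{-1}v2^{-|j|/2}\ge1,\qquad L=C(N+v)^3+4v/\e,
\]
and denote the corresponding functional by $\Delta_j$. Under \eqref{cher} we have $m_j/v_j\ge c\e m/v$. So the assumption of either part of Theorem \ref{main} implies the assumption of the same part of Theorem \ref{wien}. There are at most $C\log(2v/\e)$ exceptional events in all. For large $C(\e)$ their total probability is at most $\exp(-c(\e)m/v)$, with a smaller $c(\e)$. Assume that none of them occurs.

Take $f\in\cE_v(N)$ with $\int_{-1}^1|f|^2=1$, and define $F_j$ by \eqref{Fj}. Then $\sum_j|I_j|\,\|F_j\|_2^2=1$. Put $a_j^2=1+\|F_j\|_2^2+\|F_j\|_A^2/v_j$. Lemma \ref{local} gives
\begin{equation}\label{sum}
\sum_{|j|\le J}|I_j|a_j^2\le C,\qquad\sum_{|j|>J}|I_j|\,\|F_j\|_2^2\le Cv2^{-J/2}\le C\e .
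\end{equation}
By Lemma \ref{markov}, $\|F_j'\|_\infty\le L$. Thus Theorem \ref{wien} applies to $F_j/a_j$. It gives $\Delta_j(F_j)\ge-\e a_j^2$ in case (i), and $|\Delta_j(F_j)|\le\e a_j^2$ in case (ii). For $|j|\le J$,
\[
\frac1m\sum_iw(\xi^i)|f\phi_j|^2(\xi^i)=\frac{m_j}{m\nu(I_j)}\,|I_j|\bigl(\|F_j\|_2^2+\Delta_j(F_j)\bigr).
\]
By \eqref{cher} and \eqref{sum}, the sum of these quantities over $|j|\le J$ is at least $1-C\e$. In case (ii) it is also at most $1+C\e$. The terms with $|j|>J$ are nonnegative. By Theorem \ref{nik} we have $w|f|^2\le Cv$, so they add at most $Cvm_*/m\le C\e$. Since $\sum\phi_j^2=1$, the theorem follows.\qed

\begin{proof}[Proof of Corollary \ref{rec}]
Write $\|f\|_{(m)}^2$ for the left side of \eqref{low}. Apply Theorem \ref{main}(i) to $\cE_{2v}(N)$ with $\e=1/2$. Inequality \eqref{low} extends to the uniform closure of this set. Together with Lemma \ref{markov} and the Arzel\`a--Ascoli theorem, it shows that $\|g-\cdot\|_{(m)}$ has a minimizer $\tilde g$ in the uniform closure of $\cE_v(N)$. For every $f\in\cE_v(N)$,
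\[
\|\tilde g-f\|_2\le\sqrt2\,\|\tilde g-f\|_{(m)}\le2\sqrt2\,\|g-f\|_{(m)} .
\]
We have $\E\inf_f\|g-f\|_{(m)}^2\le\inf_f\|g-f\|_2^2$, and more generally
\[
\E\inf_f\bigl(\|g-f\|_2+2\sqrt2\,\|g-f\|_{(m)}\bigr)\le4\inf_f\|g-f\|_2 .
\]
Markov's inequality now gives the first assertion. The second follows from $\|g-f\|_{(m)}\le\sqrt\pi\,\|g-f\|_\infty$.
\end{proof}

\section{Concluding remarks on the sharpness of Theorem \ref{main}}\label{last}

Both arguments below are of a standard type.

\begin{enumerate}
\item {\it Arbitrary points.} Let $v\ge2$. Suppose that points $\xi^i$ and weights $w_i\ge0$ with $\sum w_i\le C_0$ satisfy $\sum_iw_i|f(\xi^i)|^2\ge\frac12\|f\|_2^2$ on $\cE_v(N)$. (In Theorem \ref{main} the weights have sum at most $\pi$.) Then
\[
m\ge c(C_0)\,v\log(2+N/v).
\]
Indeed, $m\ge v$ by dimension, so we may assume that $N/v$ is large. Put $s=\lfloor v/2\rfloor$. There are $\exp(cv\log(N/v))$ subsets $\Lambda$ of $\Z\cap[-N/\pi,N/\pi]$ of cardinality $s$ whose pairwise intersections have at most $s/2$ elements. Averaging over signs, we find for each of them a function $f_\Lambda=s^{-1/2}\sum_{k\in\Lambda}\pm e^{\ii\pi kt}$ with $\sum_iw_i|f_\Lambda(\xi^i)|^2\le C_0$. For $\Lambda\ne\Lambda'$ we have $\|f_\Lambda-f_{\Lambda'}\|_2^2\ge2$. Hence the vectors $(\sqrt{w_i}f_\Lambda(\xi^i))_i$ are $1$-separated in a ball of radius $\sqrt{C_0}$ in $\mathbb C^m$. A comparison of volumes proves the claim.

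Thus, for $v\ge2$ and $N\ge v^{1+\alpha}$, the least number of points in one-sided universal discretization of $\cE_v(N)$ has exact order $v\log N$.

\item {\it Random points.} For Chebyshev random points, $m\ge cv\log v$ is necessary for every $N$. Fix a large $K$, let $v\to\infty$, and suppose that $m\le K^{-1}v\log v$. Take $\lfloor v/K\rfloor$ disjoint arcs of length $K/v$ in $[\pi/4,3\pi/4]$, with centers $\theta_k$. Let $Y$ be the number of these arcs that contain none of the uniformly distributed points $\arccos\xi^i$. Then $\E Y\to\infty$. The events in question are negatively correlated, so $Y\ge\E Y/2$ with probability tending to $1$.

The polynomial $p_k(\cos\theta)=\sum_{0\le l<v}\cos l\theta_k\cos l\theta$ belongs to the uniform closure of $\cE_v(N)$. It satisfies $|p_k(\cos\theta)|\le C/|\theta-\theta_k|$ and $p_k(\cos\theta_k)\ge cv$. By Theorem \ref{nik}, $\|p_k\|_2^2\ge cv$. Given that the $k$-th arc is empty, the mean of $\|p_k\|_{(m)}^2$ is at most $Cv/K$. So the expected number of empty arcs for which $p_k$ satisfies \eqref{low} with $\e=1/2$ is at most $CK^{-1}\E Y$. It follows that \eqref{low} holds on all of $\cE_v(N)$ with probability at most $C/K+o(1)$.

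Together with the first remark, this shows that the order $v\log(N+v)$ in Theorem \ref{main}(i) is sharp for all $v\ge2$ and $N\ge1$.
\end{enumerate}

\end{document}
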